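\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\bg}{\bar\gamma}

\numberwithin{equation}{section}

\begin{document}

\title{Failure of the weak limit theorem and of soliton resolution for nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of one dimensional nonlinear quantum walks with large data.
For the cubic rotation coin $R(\pi/4+g\|u\|^2)$ with any $g\neq0$, we construct a solution, starting from four sites, whose rescaled position has no limit distribution and for which soliton resolution fails.
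In this solution two solitons bounce forever between two others, which separate at a constant rate, and nothing is radiated.
The same failure occurs for a dense set of parameters in the family of power type rotation coins and, for suitable smooth coins, on an open set of data.
We also give a smooth coin for which all small data scatter but scattering of large data is undecidable.
\end{abstract}

\section{Introduction}

A basic fact about quantum walks (QWs) is the weak limit theorem of Konno \cite{Konno} (see also \cite{GJS}): the position of the walker at time $t$, divided by $t$, converges in law.
Nonlinear QWs, in which the coin depends on the local intensity of the state, arise as models in optics \cite{NPR}, as discretizations of nonlinear Dirac equations \cite{LKN} and in the study of topological modes \cite{GTB}.
In this paper we ask whether the weak limit theorem, or any description by solitons and radiation, remains valid for them when the data are large.

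We work in the setting of Maeda, Sasaki, Segawa, Suzuki and Suzuki \cite{MSSSS1}.
The state space is $\mathcal H=l^2(\Z;\C^2)$, and a coin is a map $C:[0,\infty)^2\to U(2)$.
One step of the walk is $U=S\hat C$, where
\begin{align*}
(\hat Cu)(x)=C(|u_1(x)|^2,|u_2(x)|^2)\,u(x),\qquad
(Su)(x)=\begin{pmatrix}u_1(x+1)\\ u_2(x-1)\end{pmatrix}.
\end{align*}
We write $U(t)$ for the $t$-th iterate of $U$ and $u(t)=U(t)u_0$.
The $l^2$ norm is conserved.
The linear walk with the constant coin $C(0,0)$ is denoted by $U_0$, and $u$ is said to \emph{scatter} if $\|u(t)-U_0^tu_+\|_{l^2}\to0$ for some $u_+\in\mathcal H$.
The state which equals the $j$-th unit vector at $x$ and vanishes elsewhere is denoted by $\delta_{j,x}$.

\begin{example}[Rotation coins, {\cite[Example 1.4]{MSSSS1}}]
For $\theta_0\in\R$, $g\neq0$ and $p\geq1$, set
\begin{align}\label{coin}
C(s_1,s_2)=R\big(\theta_0+g(s_1+s_2)^p\big),\qquad
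R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{align}
We call the case $\theta_0=\pi/4$, $p=1$ the \emph{cubic walk}.
It is the model whose solitons and collisions are studied in \cite{MSSSS3}.
\end{example}

Suppose that $C(0,0)=R(\theta_0)$ with $\theta_0\notin\frac\pi2\Z$.
Then $\|U_0^tu_0\|_{l^\infty}\leq Kt^{-1/3}\|u_0\|_{l^1}$ for some $K>0$ (\cite{ST}, \cite[Theorem 2.1]{MSSSS1}).
Using this estimate, it was shown in \cite{MSSSS1} that the coin \eqref{coin} gives scattering for small $l^2$ data if $p\geq3$, and for small $l^1$ data if $p\geq 2$.
The weak limit theorem for scattering solutions was deduced in \cite{MSSSS2}.
Large solutions need not scatter: explicit solitons of velocity $\pm1$ and $0$ were found in \cite{MSSSS3}.
By analogy with nonlinear Schr\"odinger equations (NLS), one then expects \emph{soliton resolution}, that is, a decomposition of the solution into radiation and finitely many solitons with definite velocities.
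Maeda \cite{Maeda} proved a decomposition of this kind for small solutions of walks whose linear part has eigenvalues.
For large data, we know of no earlier result that proves or disproves either soliton resolution or the weak limit theorem.

We consider the following two properties.

\begin{definition}\label{def:main}
Let $u_0\neq0$, and for $t\geq1$ let
\[
\mu_t=\|u_0\|_{l^2}^{-2}\sum_{x\in\Z}\|u(t,x)\|_{\C^2}^2\,\delta_{x/t}
\]
be the law of the rescaled position of the walker.
\begin{enumerate}
\item The \emph{weak limit theorem holds} for $u_0$ if $\mu_t$ converges weakly as $t\to\infty$.
\item The solution \emph{resolves} if there is a finite set $V\subset\R$ such that, for every $\varepsilon>0$,
\[
\sup\{\|u(t,x)\|_{\C^2}\ |\ \operatorname{dist}(x/t,V)>\varepsilon\}\to0\quad(t\to\infty).
\]
\end{enumerate}
\end{definition}

\begin{remark}
The second property is much weaker than soliton resolution.
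It holds whenever
$u(t)=r(t)+\sum_{j=1}^J\phi_j(t,\cdot-x_j(t))+o_{l^2}(1)$,
where $\|r(t)\|_{l^\infty}\to0$, each family $\{\phi_j(t)\}_t$ is precompact in $\mathcal H$ and each $x_j(t)/t$ converges.
Thus it allows modified radiation and breathers.
A conjecture for NLS in the same spirit, which leaves the behavior near finitely many velocities unspecified, is formulated in \cite{HJW}.
\end{remark}

For $0<m<1/3$, we set
\[
\mathcal M_m=\big\{m\,\delta_0+2m\,\delta_{1/3}+(1-3m)\,\delta_c\ \big|\ 0\leq c\leq 1/3\big\}.
\]
Our main result is that both properties fail for the cubic walk.

\begin{theorem}\label{thm:cubic}
Let $C(s_1,s_2)=R(\frac\pi4+g(s_1+s_2))$ with $g\neq0$.
Take $h>0$ with $gh\equiv\frac{5\pi}4\pmod{2\pi}$, and set
\begin{align*}
u_0=\sqrt h\,\Big(\im\,\delta_{1,-1}+(\sqrt2+\im)\,\delta_{2,1}-\delta_{1,15}+(1+\im\sqrt2)\,\delta_{2,15}-\delta_{2,17}\Big).
\end{align*}
Then the set of weak limit points of $\mu_t$ as $t\to\infty$ is $\mathcal M_{1/9}$.
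In particular, the weak limit theorem fails for $u_0$.
Moreover, $U(t)u_0$ does not resolve.
\end{theorem}

Here $\|u_0\|_{l^2}^2=9h$, so $u_0$ can be taken to be a unit vector if, for instance, $g=45\pi/4$ or $g=-27\pi/4$.
Even the mean of $\mu_t$ has no limit, since it oscillates between $2/27$ and $8/27$.

The solution consists of a soliton at rest, a soliton of velocity $1/3$, and two solitons of speed $1$ which bounce between them.
Such a never-ending game of ``tennis'' was described by Tao \cite{Tao} as a conceivable obstruction to soliton resolution for NLS.
He also observed that it is hard to reconcile with conservation of momentum.
A QW need not have a conserved momentum, and in our solution the outer solitons keep their velocities.
The difficulty lies elsewhere.
The coin is prescribed, the collisions of unequal solitons simulated in \cite{MSSSS3} are complicated, and we need infinitely many collisions without any loss.
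The key observation is that a soliton of three times the mass, arriving with the right complex phase, is reflected exactly and turns the phase of its target by a right angle.
One such collision stops the soliton of velocity $1/3$, and a second one restarts it.

The next theorem shows that the phenomenon is not peculiar to the cubic walk, and that it can be stable.

\begin{theorem}\label{thm:dense}
\begin{enumerate}
\item Fix $g\neq0$ and $\varepsilon>0$.
For a dense set of $(\theta_0,p)\in\R\times(1,\infty)$, the walk with the coin \eqref{coin} has a solution, starting from three sites, which does not resolve and for which the set of weak limit points of $\mu_t$ is $\mathcal M_m$ for some $0<m<\varepsilon$.
\item Let $C$ be a smooth coin and let $K>0$.
There exist a smooth coin which equals $C$ for $s_1+s_2\leq K$, and a nonempty open subset of $\mathcal H$, such that for all data in this subset the weak limit theorem fails and the solution does not resolve.
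\end{enumerate}
\end{theorem}

The first part includes coins with $p>3$, for which all small $l^2$ data scatter, and the oscillating part carries almost all of the probability.
The second part shows that, for general coins, neither property can be recovered by restricting to generic data.

Finally, one may ask for a criterion which singles out the data that scatter.
In general there is no effective one.

\begin{theorem}\label{thm:undec}
Let $0<\theta_0<\pi/2$.
There is a smooth function $\theta:[0,\infty)^2\to\R$, equal to $\theta_0$ near the origin and outside a bounded set, such that the walk with the coin $R(\theta(s_1,s_2))$ has the following property.
There exist $M,\varepsilon>0$, a non-recursive set $A\subset\N$, and explicit states $u^{(n)}$ with $\|u^{(n)}\|_{l^2}^2=M$, each supported on at most three sites, such that
\begin{align*}
\|u_0-u^{(n)}\|_{l^2}\leq\varepsilon\quad\Longrightarrow\quad\big(\,U(t)u_0\text{ scatters}\iff n\in A\,\big).
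\end{align*}
In particular, no algorithm decides whether a given finitely supported state with rational entries scatters.
\end{theorem}

For this coin all small $l^2$ data scatter, because they evolve linearly.

\begin{remark}
The data in Theorems \ref{thm:cubic} and \ref{thm:dense} 1.\ are specially tuned, and we do not claim that they are stable.
The open sets in Theorems \ref{thm:dense} 2.\ and \ref{thm:undec} are obtained for coins constructed for the purpose.
We prove nothing about generic data for the cubic walk, or about the coins of \cite{NPR,LKN}.
\end{remark}

We mention some related work.
Two of our building blocks, the solitons of velocity $\pm1$ and $0$, are taken from \cite{MSSSS3}, as is the exact collision of two equal solitons.
Compact moving solutions also appear in \cite{VFZF}, for a walk with flat bands.
For the energy critical wave equation, Chen, Holmer and Shen \cite{CHS} disproved soliton resolution with fixed profiles.
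There it is the shape of a single soliton that fails to converge, whereas here it is the distribution of mass among velocities.
Proving undecidability by embedding a machine in a dynamical system is a classical idea (see \cite{Moore,CMPP}), and universal cellular automata with a conserved number were constructed in \cite{MI}.

The rest of the paper has four sections.
In section 2, we list the solitons and collisions of the cubic walk that we need.
In section 3, we assemble them and prove Theorem \ref{thm:cubic}.
Theorems \ref{thm:dense} and \ref{thm:undec} are proved in sections 4 and 5.

\section{Solitons and collisions}

We call $u_1(t,x)$ the \emph{left-mover} and $u_2(t,x)$ the \emph{right-mover} at $(t,x)$.
The \emph{mass} of a mover is its squared modulus.
We write $(\alpha,\beta)\mapsto(\alpha',\beta')$ if the coin sends $u(t,x)={}^t(\alpha\ \beta)$ to ${}^t(\alpha'\ \beta')$.
Then $\alpha'$ is the left-mover at $(t+1,x-1)$, and $\beta'$ is the right-mover at $(t+1,x+1)$.
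If $u$ and $v$ have disjoint supports, then $U(u+v)=Uu+Uv$.
Hence different parts of a solution evolve independently until they occupy the same site at the same time.

In this section and the next, we consider the cubic walk and measure amplitudes in units of $\sqrt h$.
If the total mass $N=|\alpha|^2+|\beta|^2$ at a site is an integer, then the angle of the coin is $\frac\pi4(1+5N)$ modulo $2\pi$.
Therefore, we have the following rules:
\begin{equation}\label{rules}
\begin{array}{c|c|l}
N&\text{angle}&\text{image of }(\alpha,\beta)\\ \hline
1&3\pi/2&(\beta,\,-\alpha)\\
2&3\pi/4&2^{-1/2}(-\alpha-\beta,\ \alpha-\beta)\\
3&0&(\alpha,\,\beta)\\
4&5\pi/4&2^{-1/2}(\beta-\alpha,\ -\alpha-\beta)\\
6&7\pi/4&2^{-1/2}(\alpha+\beta,\ \beta-\alpha)
\end{array}
\end{equation}
We set $\omega=e^{\im\pi/4}$ and $\gamma=1+\im\sqrt2$, so that $|\gamma|^2=3$.
For $|r|=1$ and $X\in\Z$, we define
\begin{align*}
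G_X(r)=r(\delta_{1,X}+\delta_{2,X+2}),\qquad P_X(r)=r(\delta_{1,X+1}+\im\,\delta_{2,X+1}).
\end{align*}

\begin{lemma}[Solitons]\label{lem:sol}
Let $|r|=1$. Each arrow below denotes one step of the walk.
\begin{enumerate}
\item \emph{(Ball)} An isolated mover of mass $3$ keeps its direction and its amplitude.
\item \emph{(Wall)} $r\delta_{2,0}\to r\delta_{1,-1}\to-r\delta_{2,0}$.
\item \emph{(Glider)} $G_X(r)\to r(\delta_{1,X+1}-\delta_{2,X+1})\to\sqrt2\,r\,\delta_{2,X+2}\to G_{X+1}(-r)$.
\item \emph{(Resting pair)} $P_X(r)\to r(-\omega\,\delta_{1,X}+\omega^{-1}\delta_{2,X+2})\to P_X(\omega^{-1}r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the rule $N=3$.
The rule $N=1$ gives $(0,r)\mapsto(r,0)$ and $(r,0)\mapsto(0,-r)$.
This proves the second claim, the first step of the third and the second step of the fourth.
The remaining steps follow from the rule $N=2$, which gives
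\begin{align*}
(r,-r)\mapsto(0,\sqrt2r),\quad (0,\sqrt2r)\mapsto(-r,-r),\quad (r,\im r)\mapsto(-\omega r,\omega^{-1}r).
\end{align*}
\end{proof}

Thus the glider has velocity $1/3$.
The glider and the resting pair both consist of two unit masses, and they differ only in the relative phase of these masses.

\begin{lemma}[Collisions]\label{lem:col}
\begin{enumerate}
\item Suppose that two balls of the same amplitude $\alpha$ meet at $(t,x)$.
Then they merge, and two balls leave $(t+1,x-1)$, with amplitude $\alpha$ to the left and $-\alpha$ to the right.
\item A ball and a unit mass are both reflected in the following four collisions:
\begin{align}
(-1,\ \gamma)&\mapsto(\im\bg,\ -\im),&(\im,\ -\im\bg)&\mapsto(-\gamma,\ 1),\label{right}\\
(\im\bg,\ \im)&\mapsto(-1,\ -\gamma),&(-\gamma,\ -1)&\mapsto(\im,\ \im\bg).\label{left}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The rule $N=6$ gives $(\alpha,\alpha)\mapsto(\sqrt2\alpha,0)$ and $(\sqrt2\alpha,0)\mapsto(\alpha,-\alpha)$, which is the first claim.
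The second claim follows from the rule $N=4$, the identities
\begin{align*}
\frac{\gamma+1}{\sqrt2}=\im\bg,\qquad\frac{\gamma-1}{\sqrt2}=\im,
\end{align*}
and their complex conjugates.
\end{proof}

\section{Failure of the weak limit theorem}

For $X\geq15$, we set
\begin{align*}
V_X=\im\,\delta_{1,-1}+\im\bg\,\delta_{2,X-14}+\gamma\,\delta_{2,X}+G_X(-1).
\end{align*}
This state consists of a wall, two balls moving to the right, and a glider which the leading ball has just reached.
The initial state of Theorem \ref{thm:cubic} is $V_{15}$.
The following proposition says that $V_X$ reproduces itself on twice the scale.

\begin{proposition}\label{prop:cycle}
Let $X\geq15$ and $X\equiv3\pmod4$. Then
\begin{align}\label{cycle}
U(3X-5)V_X=V_{2X-7}.
\end{align}
Moreover, for $0\leq t\leq3X-5$, the movers of $U(t)V_X$ form three groups, of masses $1$, $2$ and $6$, which lie within distance $16$ of the points $0$, $X+t/3$ and $|t-X|$ respectively.
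\end{proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.13cm,y=0.085cm]
\draw[very thick] (0,0)--(0,64);
\draw[very thick] (23,0)--(23,16)--(39,64);
\draw (9,0)--(16,7)--(0,23)--(8,31)--(0,39)--(25,64);
\draw (23,0)--(16,7);
\draw (15,8)--(23,16)--(8,31);
\draw (7,32)--(39,64);
\foreach \p in {(23,0),(16,7),(23,16),(0,23),(8,31),(0,39)} \fill \p circle (1.5pt);
\node[right] at (23,0) {(a)};
\node[left] at (15,7) {(b)};
\node[right] at (23,15) {(c)};
\node[left] at (0,23) {(d)};
\node[right] at (8,31.5) {(e)};
\node[left] at (0,39) {(f)};
\node[left] at (0,55) {wall};
\node[right] at (32,40) {glider};
\end{tikzpicture}
\caption{One cycle for $X=23$. Time runs upward, and the thin lines are the balls.}
\label{fig}
\end{figure}

\begin{proof}
There are six collisions (see Figure \ref{fig}).
We first compute them, and then check that no other collision occurs.
We call the balls the left ball and the right ball according to their order on $\Z$.

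(a) \emph{The glider stops at $(0,X)$.}
The state at this site is $(-1,\gamma)$.
By \eqref{right}, the right ball leaves to the left with amplitude $\im\bg$, and the unit mass leaves to the right with amplitude $-\im$.
At the site $X+2$ we have $(0,-1)\mapsto(-1,0)$.
Hence the two unit masses form the resting pair $P_X(-1)$ at time $1$.

(b) \emph{The balls meet at $(7,X-7)$.}
Both have amplitude $\im\bg$.
By Lemma \ref{lem:col}, they leave $(8,X-8)$ with amplitude $\im\bg$ to the left and $-\im\bg$ to the right.

(c) \emph{The glider restarts at $(16,X)$.}
At time $15$, the resting pair is $P_X(-\omega^{-7})=P_X(-\omega)$.
So at time $16$ it is $\im\,\delta_{1,X}-\delta_{2,X+2}$, and with the right ball the state at $X$ is $(\im,-\im\bg)$.
By \eqref{right}, the right ball leaves to the left with amplitude $-\gamma$, and at time $17$ the two unit masses form
\[
-\delta_{1,X+1}+\delta_{2,X+1}=UG_X(-1).
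\]
From then on they evolve as a glider, which equals $G_{X+k}((-1)^{k+1})$ at time $16+3k$ for $k\geq1$.

(d) \emph{The left ball hits the wall at $(X,0)$.}
The wall equals $-\im\,\delta_{2,0}$ at time $1$ and changes sign every two steps.
Since $(X-1)/2$ is odd, it equals $\im\,\delta_{2,0}$ at time $X$.
The state at $0$ is thus $(\im\bg,\im)$.
By \eqref{left}, the left ball leaves to the right with amplitude $-\gamma$, and the wall equals $-\delta_{1,-1}$ at time $X+1$.

(e) \emph{The balls meet at $(X+8,8)$.}
By (c) and (d), both have amplitude $-\gamma$.
They leave $(X+9,7)$ with amplitude $-\gamma$ to the left and $\gamma$ to the right.

(f) \emph{The left ball hits the wall at $(X+16,0)$.}
The wall equals $\delta_{2,0}$ at time $X+2$, and hence $-\delta_{2,0}$ at time $X+16$.
The state at $0$ is $(-\gamma,-1)$.
By \eqref{left}, the left ball leaves to the right with amplitude $\im\bg$, and the wall equals $\im\,\delta_{1,-1}$ at time $X+17$.

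Accordingly, the positions $x_l(t)$ and $x_r(t)$ of the left and the right ball are
\begin{equation}\label{paths}
\begin{array}{c|c|c}
&x_l(t)&x_r(t)\\ \hline
0\leq t\leq7&X-14+t&X-t\\
8\leq t\leq X+8&|t-X|&X-|t-16|\\
X+9\leq t\leq 3X-5&|t-X-16|&t-X-2
\end{array}
\end{equation}
We have $x_l\leq x_r$, with equality only at $t=7,8,X+8,X+9$, that is, in (b) and (e).
The wall stays in $\{-1,0\}$, while $x_r\geq7$, and $x_l>0$ except in (d) and (f).
The two unit masses on the right stay in $\{x\geq X\}$, and for $t\leq X+9$ we have $x_r<X$ except in (a) and (c).
Finally, let $t=16+3k+j\geq X+9$ with $j\in\{0,1,2\}$.
The leftmost site of the glider is then $X+k+j$, and
\[
X+k+j-x_r(t)=2(X-7-k).
\]
This is positive until $k=X-7$, $j=0$, that is, until $t=3X-5$.
Therefore, there is no other collision before this time.

It remains to read off the state at time $3X-5$.
Since $X-7$ is even, the glider is $G_{2X-7}(-1)$.
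The right ball is at $2X-7$ with amplitude $\gamma$, the left ball is at $2X-21$ with amplitude $\im\bg$, and both are right-movers.
The time elapsed since $X+17$ is $2(X-11)$, a multiple of $4$, so the wall equals $\im\,\delta_{1,-1}$.
This proves \eqref{cycle}.
The last claim follows from \eqref{paths} and from the position of the glider.
\end{proof}

The next lemma holds for any coin, and we will use it again in section 4.

\begin{lemma}\label{lem:limit}
Let $u$ be a nonzero solution and let $0<m<1/3$.
Let $T_n\in\N\cup\{0\}$ and $X_n\to\infty$ satisfy $T_n/X_n\to3$ and $(T_{n+1}-T_n)/X_n\to3$.
Suppose that for $T_n\leq t\leq T_{n+1}$ the movers of $u(t)$ form three groups, carrying the fractions $m$, $2m$ and $1-3m$ of the mass, which lie within a fixed distance of
\[
0,\qquad X_n+(t-T_n)/3,\qquad |t-T_n-X_n|
\]
respectively.
Then the set of weak limit points of $\mu_t$ is $\mathcal M_m$, and $u$ does not resolve.
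\end{lemma}

\begin{proof}
Write $t=T_n+zX_n$ with $T_n\leq t<T_{n+1}$.
Any sequence of times tending to infinity has a subsequence along which $z$ converges to some $z_*\in[0,3]$, and every $z_*\in[0,3]$ arises in this way.
Along such a subsequence $t/X_n\to3+z_*$.
Hence the three positions, divided by $t$, converge to
\[
0,\qquad\frac13,\qquad c=\frac{|z_*-1|}{3+z_*}.
\]
As $z_*$ ranges over $[0,3]$, $c$ ranges over $[0,1/3]$.
This proves the first claim.

The third group occupies a bounded number of sites, so one of these sites carries a mass which is bounded from below.
Thus, for every $c\in[0,1/3]$, there are $t_k\to\infty$ and $x_k$ with $x_k/t_k\to c$ and $\inf_k\|u(t_k,x_k)\|_{\C^2}>0$.
The set $V$ in Definition \ref{def:main} would have to contain every such $c$, so $u$ does not resolve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
For $n\geq0$, set
\[
X_n=2^{n+3}+7,\qquad T_n=24(2^n-1)+16n.
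\]
Then $X_0=15$, $T_0=0$ and $X_n\equiv3\pmod 4$, and we have $X_{n+1}=2X_n-7$ and $T_{n+1}-T_n=3X_n-5$.
By Proposition \ref{prop:cycle} and induction, $U(T_n)V_{15}=V_{X_n}$ for all $n$.
The last claim of the proposition shows that Lemma \ref{lem:limit} applies with $m=1/9$.
\end{proof}

\section{Other coins and stability}

If we are free to adjust the coin, one ball is enough.

\begin{proposition}\label{prop:three}
Let $h,b>0$ and $\varphi\in\frac\pi4+\frac\pi2\Z$.
Assume that
\begin{equation}\label{H}
\begin{gathered}
C(h,0)=C(0,h)=C(h,b)=C(b,h)=R(\pi/2),\\
C(0,2h)=C(h,h)=R(\varphi),\qquad C(b,0),\,C(0,b)\in\{\pm I_2\}.
\end{gathered}
\end{equation}
Then there is a solution, starting from three sites, which satisfies the assumptions of Lemma \ref{lem:limit} with $m=h/(3h+b)$.
For this solution, every nonzero value of $(|u_1(t,x)|^2,|u_2(t,x)|^2)$ is one of the eight points in \eqref{H}.
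\end{proposition}

\begin{proof}
Set $c=\cos\varphi$, $s=\sin\varphi$ and $q=\sqrt{2h}$, so that $c^2=s^2=1/2$.
The coin $R(\pi/2)$ acts by $(\alpha,\beta)\mapsto(-\beta,\alpha)$.
Hence $\sqrt h\,\delta_{2,0}$ is a wall, which is a right-mover at $0$ at even times and a left-mover at $-1$ at odd times.
An isolated mover of mass $b$ keeps its direction, and we call it the ball.
The state $\Gamma_X=q(-s\,\delta_{1,X}+c\,\delta_{2,X+2})$ is a glider, because
\[
\Gamma_X\to-q(c\,\delta_{1,X+1}+s\,\delta_{2,X+1})\to-2sc\,q\,\delta_{2,X+2}\to-2sc\,\Gamma_{X+1},
\]
and $2sc=\pm1$.
When the ball meets a mover of mass $h$, the coin is again $R(\pi/2)$.
So the ball is reflected, and the other mover evolves exactly as it would if it were alone.

Now let $u_0=\sqrt h\,\delta_{2,0}+\sqrt b\,\delta_{2,2}+\Gamma_2$.
Suppose that at time $T$ the glider is $\pm\Gamma_X$ and the ball is a right-mover at $X$, where $T$ and $X$ are even.
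This holds for $(T,X)=(0,2)$.
The ball is reflected, meets the wall at $(T+X,0)$, and is reflected again.
Thus its position is $|t-T-X|$.
At time $T+3k+j\geq T+X$, with $j\in\{0,1,2\}$, the leftmost site of the glider is $X+k+j$, which exceeds the position of the ball by $2(X-k)$.
Hence they next meet at $(T+3X,2X)$, where the glider is $\pm\Gamma_{2X}$.
By induction, the assumptions of Lemma \ref{lem:limit} hold with $X_n=2^{n+1}$ and $T_n=6(2^n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense} 1.]
By rescaling $u$, we may assume $|g|=1$.
Conjugation by $\operatorname{diag}(1,-1)$ commutes with $S$ and replaces $(\theta_0,g)$ by $(-\theta_0,-g)$, so we may assume $g=1$.
For positive integers $j$ and $k$, set
\begin{align*}
A(p)=\frac{\pi/4+j\pi/2}{2^p-1},\qquad B(p)=A(p)-\frac\pi2+k\pi,\qquad h=A^{1/p},\qquad b=B^{1/p}.
\end{align*}
Take $\theta_0\equiv\pi/2-A(p)\pmod{2\pi}$ and write $\theta(s)=\theta_0+s^p$.
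Then, modulo $2\pi$,
\begin{align*}
\theta(h)\equiv\frac\pi2,\qquad\theta(2h)\equiv\frac{3\pi}4+\frac{j\pi}2,\qquad\theta(b)\equiv k\pi,\qquad\theta(b+h)\equiv\frac\pi2+\Phi_k(p),
\end{align*}
where $\Phi_k(p)=(A^{1/p}+B^{1/p})^p-A$.
Therefore, \eqref{H} holds as soon as $\Phi_k(p)\in2\pi\Z$.

Let $I\subset\R$ and $J\subset(1,\infty)$ be nonempty open intervals.
Fix $j$ so large that $A(p)$ varies by more than $2\pi$ on $J$.
Then there are $p_1<p_2$ in $J$ such that $\pi/2-A(p)\in I+2\pi\Z$ for all $p\in[p_1,p_2]$.
For fixed $p>1$, we have
\[
\Phi_k(p)-k\pi=pA^{1/p}(k\pi)^{1-1/p}(1+o(1))\quad(k\to\infty).
\]
Since $1-1/p_2>1-1/p_1$, it follows that $\Phi_k(p_2)-\Phi_k(p_1)\to\infty$.
By the intermediate value theorem, for every large $k$ there is $p\in[p_1,p_2]$ with $\Phi_k(p)\in2\pi\Z$.
For this $p$ we can choose $\theta_0\in I$.
Moreover, $h/(3h+b)\to0$ as $k\to\infty$, uniformly on $[p_1,p_2]$.
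The claim now follows from Proposition \ref{prop:three} and Lemma \ref{lem:limit}.
\end{proof}

To obtain open sets of data, we use the following lemma.

\begin{lemma}\label{lem:stab}
Let $u$ be a solution and let $\varepsilon>0$.
Assume that, whenever $u(t,x)\neq0$, the map $z\mapsto C(|z_1|^2,|z_2|^2)$ is constant on the ball $\|z-u(t,x)\|_{\C^2}\leq\varepsilon$.
Then every solution $v$ with $\|v(0)-u(0)\|_{l^2}\leq\varepsilon$ satisfies
\[
\|v(t)-u(t)\|_{l^2}=\|v(0)-u(0)\|_{l^2}\quad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Suppose that $\|v(t)-u(t)\|_{l^2}\leq\varepsilon$.
We claim that
\[
(\hat Cv(t)-\hat Cu(t))(x)=C(|v_1(t,x)|^2,|v_2(t,x)|^2)\,(v(t,x)-u(t,x))
\]
for every $x$.
This is trivial if $u(t,x)=0$, and otherwise it follows from the assumption.
Since the matrices are unitary and $S$ is a linear isometry, the $l^2$ distance is the same at times $t$ and $t+1$.
We conclude by induction.
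\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense} 2.]
Take $h>K$ and $b=3h$.
The eight points in \eqref{H} are distinct and lie in $\{s_1+s_2>K\}$.
Since $U(2)$ is connected, we can modify $C$ smoothly in small discs around these points, so that \eqref{H} holds and the new coin is constant near each point.
Let $u$ be the solution given by Proposition \ref{prop:three}.
It satisfies the assumption of Lemma \ref{lem:stab} for all small $\varepsilon>0$.

Let $\|v(0)-u(0)\|_{l^2}<\varepsilon$.
Then $\|v(t,x)\|_{\C^2}\geq\sqrt b-\varepsilon$ at the site of the ball.
So $v$ does not resolve, by the argument in the proof of Lemma \ref{lem:limit}.
Next, let $\chi(y)=\min(|y|,1)$.
The sums
\[
\sum_x\chi(x/t)\|u(t,x)\|_{\C^2}^2\quad\text{and}\quad\sum_x\chi(x/t)\|v(t,x)\|_{\C^2}^2
\]
differ by at most $\varepsilon(2\|u(0)\|_{l^2}+\varepsilon)$.
The upper and lower limits of the first sum differ by $b/3$.
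Hence the second sum has no limit if $\varepsilon$ is small, and the weak limit theorem fails for $v(0)$.
\end{proof}

\section{Undecidability of scattering}

In this section, we prove Theorem \ref{thm:undec}.
A two-counter machine is a finite program acting on two nonnegative integers.
Each instruction either increments a counter, or tests a counter for zero and decrements it if it is positive.
We use the following theorem of Minsky \cite[Chapter 14]{Minsky}: there is a two-counter machine for which the set $A$ of those $n\geq1$ such that the machine halts from the counter values $(n,0)$ is not recursive.

We call the first counter the right counter and the second the left counter, and we put the machine in a normal form.
We record in the state which counters are zero.
We replace a test that finds zero by an increment followed by a decrement, and we empty both counters before halting.
We also arrange that the initial state $q_0$ acts on the right counter.
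These changes do not affect $A$.

Let $Q$ be the finite set of non-halting states.
Each $q\in Q$ now either increments a specified counter or decrements a specified nonzero counter.
The next state $q'$ depends only on $q$ and $\sigma$, where $\sigma=1$ if the operation has emptied the counter and $\sigma=0$ otherwise.
Let $\nu(q)$ be the number of nonzero counters in the state $q$.
Let $\tau(q)=1$ if the counter on which $q$ acts is zero, and $\tau(q)=0$ otherwise.
Then
\begin{align}\label{nu}
\nu(q')=\nu(q)+\tau(q)-\sigma,
\end{align}
and $\nu=0$ in the halting state.

We next describe the walk in terms of edges.
Consider a solution supported on $\{x+t\text{ odd}\}$.
At time $t$, we assign to the edge $x+\frac12$ the value $u_1(t,x)$ if $x+t$ is odd, and the value $u_2(t,x+1)$ otherwise.
In one step, each site $x$ with $x+t$ odd replaces the values $(\lambda,\rho)$ on the edges $x-\frac12$ and $x+\frac12$ by the two components of $C(|\rho|^2,|\lambda|^2)\,{}^t(\rho\ \lambda)$.

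We will use only nonnegative amplitudes, so a configuration is determined by its masses.
A \emph{rule} is an assignment $[l,r]\Rightarrow[l',r']$ of nonnegative masses with $l+r=l'+r'>0$.
For every rule there is an angle $\theta$ such that
\begin{align}\label{angle}
R(\theta)\,{}^t(\sqrt r\ \ \sqrt l)={}^t(\sqrt{l'}\ \ \sqrt{r'}).
\end{align}
Thus any finite list of rules with distinct left-hand sides is realized by prescribing $\theta(s_1,s_2)$ at the corresponding points $(r,l)$.

Choose distinct even integers $b_q\in[2,2|Q|]$ for $q\in Q$.
For a real number $M>4|Q|+4$, to be fixed later, set
\[
H_q=M-b_q-\nu(q)-\tau(q)>2|Q|+1.
\]
A unit mass will mark the value of a nonzero counter.
The mass $b_q$ is a messenger which carries the state, and $H_q$ is a reservoir next to the origin.
We impose the following rules for $q\in Q$, together with their mirror images $[r,l]\Rightarrow[r',l']$.
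\begin{itemize}
\item[(R1)] $[1,0]$, $[H_q,0]$ and $[H_q,1]$ are unchanged.
\item[(R2)] $[b_q,0]\Rightarrow[0,b_q]$.
\item[(R3)] If $q$ increments, $[b_q,1]\Rightarrow[0,b_q+1]$ and $[b_q+1,0]\Rightarrow[b_q,1]$.
\item[(R4)] If $q$ decrements, $[b_q,1]\Rightarrow[b_q+1,0]$ and $[0,b_q+1]\Rightarrow[b_q,1]$.
\end{itemize}
For each $q$ and each possible $\sigma$, we add one more rule, without its mirror image.
\begin{itemize}
\item[(R5)] $[H_q,\,b_q+\sigma]\Rightarrow[H_{q'},\,b_{q'}+\tau(q')]$.
The left-hand pair is reversed if $q$ acts on the left counter, and the right-hand pair is reversed if $q'$ does.
If $q'$ is the halting state, the right-hand pair is $[M,0]$.
\end{itemize}
By \eqref{nu}, both sides of (R5) have mass $M-\nu(q')$.
The rules do not conflict, because the numbers $0$, $1$, $b_q$, $b_q+1$ $(q\in Q)$ are distinct and smaller than every reservoir mass.

Let $c_+$ and $c_-$ be the values of the right and the left counter.
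We encode the machine in the state $q$, at an even time, as follows.
For each sign with $c_\pm\geq1$, there is a unit mass on the edge $\pm(c_\pm+\frac12)$.
If $q$ acts on $c_\pm$, the edge $\pm\frac12$ carries $b_q+\tau(q)$ and the edge $\mp\frac12$ carries $H_q$.
All other edges are empty.
The total mass is $M$.

\begin{lemma}\label{lem:sim}
Under the rules (R1)--(R5), the encoding of a configuration of the machine evolves, in a positive even number of steps, into the encoding of the next configuration.
If the next state is the halting state, it evolves into the single mass $M$ on the edge $-\frac12$.
Before that, only the listed pairs and $[0,0]$ occur.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $q$ acts on the right counter, and we write $c=c_+$.
The reservoir and the left marker stay in place by (R1) until the messenger returns to the site $0$.

If $c=0$, then $q$ increments and $\tau(q)=1$.
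The site $1$ applies $[b_q+1,0]\Rightarrow[b_q,1]$.
This creates a marker on the edge $\frac32$ and leaves the messenger on the edge $\frac12$.

If $c\geq1$, the messenger travels to the right by (R2) until the site $c$ sees $[b_q,1]$.
If $q$ increments, the sites $c$ and $c+1$ apply the two rules of (R3) in turn.
The marker is then on the edge $c+\frac32$, and the messenger returns to the edge $\frac12$ by (R2).
If $q$ decrements and $c\geq2$, the sites $c$ and $c-1$ apply the two rules of (R4) in turn.
The marker is then on the edge $c-\frac12$, and the messenger again returns to the edge $\frac12$.
If $q$ decrements and $c=1$, the site $1$ puts the mass $b_q+1$ on the edge $\frac12$, and no marker remains on the right.

In all cases, the markers now encode the new counter values, and in the next step the site $0$ sees $[H_q,b_q+\sigma]$.
This happens at an odd time, and (R5) gives the conclusion.
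\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Let $Z$ be the finite set of points $(r,l)$ such that $[l,r]$ is the left-hand side of a rule.
Let $w(t)=U_0^t\delta_{1,-1}$, where $U_0=SR(\theta_0)$, and set
\[
W=\big\{M\,(|w_1(t,x)|^2,|w_2(t,x)|^2)\ \big|\ t\geq0,\ x\in\Z\big\}.
\]
Every point of $Z$ has a coordinate of the form $j$ or $M-j$, where $j$ is a positive integer.
Since $w$ takes countably many values and does not depend on $M$, we have $Z\cap W=\emptyset$ for all but countably many $M$.
We fix such an $M>4|Q|+4$.
By the dispersive estimate, $\|w(t)\|_{l^\infty}\to0$, so the only possible accumulation point of $W$ is the origin.
Hence $W$, which contains the origin, has positive distance from $Z$.

We now choose a smooth function $\theta$ which equals the angle in \eqref{angle} near each point of $Z$, and which equals $\theta_0$ outside small discs around these points.
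We take the discs to be disjoint and at positive distance from $W$.
Let $u^{(n)}$ be the encoding of the state $q_0$ with the counter values $(n,0)$, and let $u(t)=U(t)u^{(n)}$.

By Lemma \ref{lem:sim}, $u$ follows the machine.
If $n\in A$, then $u(T)=\sqrt M\,\delta_{1,-1}$ at some time $T$.
Since $\theta=\theta_0$ on $W$, we then have $u(T+t)=\sqrt M\,w(t)$ for all $t\geq0$.
In either case, $(|u_1|^2,|u_2|^2)$ takes its values in $Z\cup W$.
Thus Lemma \ref{lem:stab} applies with some $0<\varepsilon<1/2$ which is independent of $n$.
Making $\varepsilon$ smaller, we may assume that $\theta(|z_1|^2,|z_2|^2)=\theta_0$ whenever $z$ is within $\varepsilon$ of a value of $\sqrt M\,w$.

Let $\|u_0-u^{(n)}\|_{l^2}\leq\varepsilon$ and $v(t)=U(t)u_0$, so that $\|v(t)-u(t)\|_{l^2}\leq\varepsilon$ for all $t$.
If $n\in A$, then $v(t)=U_0^{t-T}v(T)$ for $t\geq T$, and $v$ scatters.
If $n\notin A$, the reservoir is always present, and so $\|v(t)\|_{l^\infty}\geq1-\varepsilon$ for all $t$.
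On the other hand, $\|U_0^tu_+\|_{l^\infty}\to0$ for every $u_+\in\mathcal H$, by the dispersive estimate and the density of $l^1$ in $l^2$.
Therefore, $v$ does not scatter.

Finally, the nonzero entries of $u^{(n)}$ are $1$, $\sqrt{b_{q_0}}$ and $\sqrt{H_{q_0}}$, and their positions are computable from $n$.
Replacing the two square roots by fixed rational approximations, we obtain a computable sequence of finitely supported rational states within $\varepsilon$ of $u^{(n)}$.
An algorithm which decides scattering would thus decide membership in $A$, which is impossible.
\end{proof}

\end{document}
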